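# Exact spectrum, complex edge modes and real-complex transition in a non-Hermitian quasiperiodic $p$-wave superconductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the spectral problem of a one-dimensional $p$-wave superconductor with hopping $t$, pairing $\Delta$ and potential $Ve^{2\pi i(\alpha n+\theta)}$. The characteristic polynomials of the open chain have a closed generating function. From it we prove that the bulk eigenvalues follow the clean dispersion at an explicit complex momentum. They leave the real axis exactly at $V=t-\Delta$, a threshold previously located numerically. Below this threshold the open chain is still not real: for almost every $\theta$, infinitely many complex edge modes survive in the thermodynamic limit. For $t-\Delta<V<t+\Delta$ the spectrum of the infinite chain is two-dimensional. Its interior carries extended states of complex energy, while the open-chain eigenvalues collect on its boundary.

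## I. Introduction

Quasiperiodic lattices show that Anderson localization [1] does not require randomness. In the Aubry-André-Harper model [2], the states localize at a finite potential strength. When such a potential acts on Kitaev's $p$-wave chain [3], the Majorana zero modes (MZMs) disappear at the localization transition [4], and a critical phase opens between the extended and localized phases [5].

Complex potentials add a transition from real to complex energies. Without pairing, Sarnak [6] and Boca [7] determined the spectrum for the potential $Ve^{2\pi i\alpha n}$. Wang, You and Zhou [8] extended this to scalar long-range hopping, and found one-frequency models with two-dimensional spectrum at special couplings. For a complex cosine potential, Longhi [9] observed numerically that open ends produce complex edge states.

Liu, Cheng, Guo and Gao [10] combined the exponential potential with pairing. They derived the topological transition $V_c=t+\Delta$ from the zero-energy equations. Numerically they found an extended-critical transition at $V=t-\Delta$, together with a real-complex transition, and they ascribed the imaginary parts seen below it to finite size. They left open both the derivation of this point and the relation between extended states and real energies. Cai [11] and Cai and Jiang [12] obtained the corresponding phase diagrams for complex cosine potentials, again locating the lower threshold numerically. The methods of Refs. [6–8] do not apply directly, because pairing turns the dual problem into a product of noncommuting matrices.

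Three questions therefore remain. Where do the eigenvalues lie? Is the open chain real below $t-\Delta$? Must an extended state have real energy? We answer the first with explicit formulas, and the other two in the negative. The main observation is that the $2\times2$ minors of the transfer matrix obey a *scalar*, first-order difference equation.

Section II defines the model and collects two estimates. Section III solves the open chain and treats its edge modes. Section IV treats the infinite chain. Section V derives the bulk real-complex transition and the phase diagram, and Sec. VI is a summary.

## II. Model and Hamiltonian

The Hamiltonian is

$$\hat H=\sum_{n=1}^{L-1}\left(-t\hat c_n^\dagger\hat c_{n+1}+\Delta\hat c_n\hat c_{n+1}+\text{H.c.}\right)+\sum_{n=1}^LV_n\hat c_n^\dagger\hat c_n,\tag{1}$$

where $V_n=\lambda\omega^n$, $\omega=e^{2\pi i\alpha}$, $\lambda=Ve^{2\pi i\theta}$, $V>0$ and $\alpha$ is irrational. Reference [10] takes $\theta=0$. We assume $0<\Delta<t$ and write

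$$p=t+\Delta,\qquad q=t-\Delta,\qquad\rho=q/p,\qquad Q=\omega^2 .$$

In the Majorana components $\phi=u+v$ and $\psi=u-v$, the Bogoliubov-de Gennes equations read

$$\begin{aligned}V_n\phi_n-p\phi_{n+1}-q\phi_{n-1}&=E\psi_n,\\ V_n\psi_n-q\psi_{n+1}-p\psi_{n-1}&=E\phi_n.\end{aligned}\tag{2}$$

They define a matrix $H_L$ on the open chain and an operator $H$ on $\ell^2(\mathbb Z,\mathbb C^2)$. The case $\Delta>t$ reduces to ours: the substitution $\phi_n\to\epsilon_n\phi_n$, $\psi_n\to\epsilon_{n+1}\psi_n$ with $\epsilon=(+,+,-,-,\dots)$ turns $(q,\alpha)$ into $(-q,\alpha+\frac12)$.

We parametrize the energy by

$$E^2=p^2+q^2-pq\,(w+w^{-1}),\qquad|w|=e^{-r}\le1.\tag{3}$$

In the $E^2$ plane, $r=0$ is the clean band $\mathcal B=[4\Delta^2,4t^2]$. The other level sets of $r$ are confocal ellipses around $\mathcal B$. The point $E=0$ is $w=\rho$. The potential selects the level

$$\kappa=\max\left\{0,\ \ln\frac Vq,\ \ln\frac{V^2}{pq}\right\},\tag{4}$$

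whose three branches apply for $V\le q$, $q\le V\le p$ and $V\ge p$.

Except in Theorems 1 and 4, we assume that $\alpha$ is Diophantine: $|1-\omega^m|\ge c\,m^{-\tau}$ for all $m\ge1$ and some $\tau\ge1$. This includes the golden mean and almost every $\alpha$. Put $\sigma=\tau/(\tau+1)<1$ and $(u;Q)_n=\prod_{i=0}^{n-1}(1-Q^iu)$. The letters $c,C$ denote positive constants that may change from line to line.

**Lemma 1.** The following statements hold, also with $Q$ replaced by $Q^{-1}$ or $Q^{\pm2}$.

1. The function $e(u)=\sum_nu^n/(Q;Q)_n$ is analytic and zero-free for $|u|<1$, and $e(Qu)=(1-u)e(u)$.
2. On compact subsets of $|u|\ne1$, the ratio $|(u;Q)_n|/\max(1,|u|)^n$ is bounded above and below, uniformly in $n$.
3. We have $|(Q;Q)_n|=e^{O(n^\sigma)}$, and for all $u$,
$$e^{-Cn^\sigma}\min_{0\le i<n}|1-Q^iu|\le|(u;Q)_n|\le e^{Cn^\sigma}\max(1,|u|)^n .$$

*Proof.* Both $e(u)$ and $\exp\sum_{m\ge1}u^m/[m(1-Q^m)]$ solve the functional equation and equal $1$ at $u=0$, so they coincide. The exponent is bounded by $C(1-|u|)^{-\tau}$. Parts 1 and 2 follow from $(u;Q)_n=e(Q^nu)/e(u)$ and the reflection $|(u;Q)_n|=|u|^n|(1/u;Q^{-1})_n|$.

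Take $R=1-(n+1)^{-1/(\tau+1)}$. Cauchy's estimate on $|u|=R$ gives $|(Q;Q)_n|^{-1}\le e^{Cn^\sigma}$. For $|u|=1$, the inequality $|1-u|\le R^{-1/2}|1-Ru|$ gives the upper bound in part 3. The maximum principle and the reflection extend it to all $u$. The lower bound follows from the partial fractions

$$\frac1{(u;Q)_n}=\sum_{i=0}^{n-1}\frac{1}{(Q^{-1};Q^{-1})_i\,(Q;Q)_{n-1-i}\,(1-Q^iu)}.\qquad\square$$

**Lemma 2.** Let $\mathcal K$ be a compact subset of a bounded domain $\Omega$. Suppose that $f$ is analytic, $\sup_\Omega|f|\le e^M$ and $\max_{\mathcal K}|f|\ge e^{-M}$, with $M\ge1$. Then $f(x)=F(x)\prod_{i=1}^n(x-x_i)$, where $n\le CM$ and $\big|\ln|F|\big|+|F'/F|\le CM$ on $\mathcal K$. The constant depends only on $\mathcal K$ and $\Omega$.

This is standard. Jensen's formula bounds the number of zeros in a connected neighborhood of $\mathcal K$, and Harnack's inequality applies to the zero-free quotient.

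## III. Majorana zero modes and complex edge modes

Define a polynomial $Y_L$ of degree $L$ in $E^2$ by $\det(H_L-E)=(-pq)^LY_L$. Put $Y_0=1$ and $y=V_1^2/(pq)$.

**Theorem 1.** For all parameters, as formal power series, $\sum_{L\ge0}Y_Ls^L=\sum_{k\ge0}U_k(s)$, where

$$U_k(s)=\frac{(ys)^kQ^{k(k-1)/2}\,(\rho s;Q)_{k+1}(s/\rho;Q)_{k+1}(\omega s;Q)_k}{(ws;Q)_{k+1}(s/w;Q)_{k+1}(s^2;Q^2)_{k+1}(-\omega s;Q)_k}.\tag{5}$$

*Proof.* Collect two solutions of Eq. (2) into row vectors, with $\phi_0=\psi_0=0$, $\phi_1=(1,0)$ and $\psi_1=(0,1)$. Let $\wedge$ denote the $2\times2$ determinant and put $D_n=\phi_n\wedge\psi_n$. Successive Schur complements of the block-tridiagonal matrix give $Y_L=D_{L+1}$. Define

$$a_n=p\,\phi_{n+1}\wedge\psi_n,\quad a_n'=q\,\phi_n\wedge\psi_{n+1},\quad b_n=\phi_{n+1}\wedge\phi_n,\quad b_n'=\psi_n\wedge\psi_{n+1}.$$

All four vanish at $n=0$. Equation (2) gives $a_n+a'_{n-1}=a'_n+a_{n-1}=V_nD_n$, so $a'_n=a_n$. It also gives

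$$pb_n-qb_{n-1}=qb'_n-pb'_{n-1}=ED_n,$$

$$pq(D_{n+1}-D_{n-1})=V_n(a_n-a_{n-1})-E^2D_n-E(qb_{n-1}+pb'_{n-1}).$$

Let $Y(s)=\sum_LY_Ls^L$ and $G(s)=sY(s)$. The generating functions of $a,b,b'$ are $\lambda G(\omega s)/(1+s)$, $EG(s)/(p-qs)$ and $EG(s)/(q-ps)$. With $m(s)=(1-\omega s)/(1+\omega s)$, the last recurrence becomes

$$pq\left[(1-s^2)Y(s)-1\right]=\lambda^2m(s)G(Qs)-\frac{E^2(1-s^2)\,G(s)}{(1-\rho s)(1-s/\rho)}.$$

By Eq. (3), this is

$$Y(s)=K(s)\left[1+ys\,m(s)Y(Qs)\right],\qquad K(s)=\frac{(1-\rho s)(1-s/\rho)}{(1-s^2)(1-ws)(1-s/w)}.\tag{6}$$

Iteration gives Eq. (5). $\square$

For $|s|=R<1$ with $R\neq|w|$, Lemma 1 yields

$$|U_k(s)|\le Ce^{Ck^\sigma}g(R)^k,\qquad g(R)=\max\left\{\frac{V^2R}{pq},\frac{V^2R^2}{q^2}\right\},\tag{7}$$

locally uniformly in the parameters. We have $g(R)\le1$ for $R\le e^{-\kappa}$, with strict inequality for $R<e^{-\kappa}$. This is the origin of Eq. (4).

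Each end of the chain is described by the function $J_\omega(w;\xi)=\sum_{n\ge0}\xi^nJ^{(n)}_\omega(w)$, where

$$J_\omega^{(n)}(w)=\frac{(\rho w)^nQ^{n(n-1)/2}(Q\rho w;Q)_n(Qw/\rho;Q)_n(\omega w;Q)_n}{(Q;Q)_n(Qw^2;Q)_n(Q^2w^2;Q^2)_n(-\omega w;Q)_n}.\tag{8}$$

For $|\xi|=V^2/q^2$, the $n$th term is at most $Ce^{Cn^\sigma}g(|w|)^n$. Thus $J_\omega$ is analytic in $|w|<e^{-\kappa}$, and $J_\omega(0;\xi)=1$.

**Theorem 2.** Locally uniformly in $0<|w|<e^{-\kappa}$,

$$w^LY_L=\frac{(1-\rho w)(1-w/\rho)}{(1-w^2)^2}\,J_\omega\!\left(w;\frac{V_1^2}{q^2}\right)J_{\bar\omega}\!\left(w;\frac{V_L^2}{q^2}\right)+O(e^{-cL}).\tag{9}$$

*Proof.* Extract the coefficient of $s^L$ in each $U_k$ by Cauchy's formula, and move the contour to $|s|=R\in(|w|,e^{-\kappa})$. By Eq. (7), the new integrals sum to $O(R^{-L})$. The poles crossed are the simple poles $s=wQ^{-j}$, $0\le j\le k$. To evaluate them, write

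$$U_k(s)=U_{k-j}(Q^js)\prod_{i=0}^{j-1}yQ^is\,K(Q^is)\,m(Q^is).$$

At the pole, the product equals $(y/\rho Q)^jJ^{(j)}_{\bar\omega}(w)$ and $s^{-L}=w^{-L}Q^{jL}$. Moreover, $\lim_{s\to w}(1-s/w)U_n(s)$ is the prefactor in Eq. (9) times $(y/\rho)^nJ_\omega^{(n)}(w)$. Sum over $j$ and $n=k-j$, using $y/\rho=V_1^2/q^2$ and $yQ^{L-1}/\rho=V_L^2/q^2$. $\square$

By Lemma 2 with bounded $M$ and Rouché's theorem, the eigenvalues in any compact subset of $r>\kappa$ are bounded in number. They are exponentially close to the zeros of the main term in Eq. (9), and each such zero attracts an eigenvalue.

The prefactor vanishes at $w=\rho$, that is, at $E=0$. This point lies in $|w|<e^{-\kappa}$ exactly when $V<t+\Delta$. It is the MZM, with the threshold found in Ref. [10]. The other zeros are the subject of the next theorem.

**Theorem 3.** Let $0<V<t-\Delta$.

(a) For almost every $\theta$ there are infinitely many non-real energies, each of which is a limit of eigenvalues of $H_L$ as $L\to\infty$. They accumulate at every point of the bands $\pm[2\Delta,2t]$.

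(b) Fix any $\theta$, any integer $N$ and any $\gamma>0$. There is $\varepsilon>0$ such that, for a set of lengths $L$ of lower density at least $1-\gamma$, the matrix $H_L$ has at least $N$ eigenvalues with $|\mathrm{Im}\,E|>\varepsilon$.

*Proof.* Put $\xi=V_1^2/q^2$ and $\eta=|\xi|<1$. Fix a closed arc of the unit circle avoiding $\pm1$, and let $k\to\infty$ through the integers for which $w_k=Q^{-k}$ lies on it. We look for a zero of $J_\omega$ inside the disk and near $w_k$. By Eq. (3), such a zero has non-real energy.

*Local form.* Near $w_k$ use the coordinate $\delta=1-Q^{2k}w^2$, in the region

$$\mathrm{Re}\,\delta\ge\eta^{1.1k},\qquad|\delta|\le\eta^{0.9k}.\tag{10}$$

Here $1-|w|\ge\eta^{1.1k}/4$ for large $k$. Lemma 1 gives $|J^{(n)}_\omega|\le e^{Cn^\sigma}(1-|w|)^{-3}$, so the terms with $n>5k$ sum to at most $\eta^{1.7k+o(k)}$.

The factor $\delta$ occurs in the denominator of Eq. (8) once for $k\le n<2k$ and twice for $n\ge2k$. For $n\le5k$, every other linear or quadratic factor has modulus at least $ck^{-\tau}$ at $w_k$. After removal of the powers of $\delta$, these coefficients have modulus $e^{O(k^\sigma)}$ at $w_k$, by Lemma 1. Their relative variation over the region is $O(k^{\tau+1}|\delta|)$. Hence

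$$J_\omega=A_0(\xi)+\frac{\xi^kA_1(\xi)}{\delta}+\frac{\xi^{2k}A_2(\xi)}{\delta^2}+O(\eta^{k/2}).\tag{11}$$

The $A_i$ are polynomials bounded by $e^{O(k^\sigma)}$ on the unit disk, with $A_0(0)=1$ and $|A_1(0)|=e^{O(k^\sigma)}$.

*A zero inside the disk.* Put $\nu=-\xi^kA_1/A_0$ and fix $\sigma'\in(\sigma,1)$. Call $\theta$ good for $k$ if

$$|A_0|,|A_1|\ge e^{-k^{\sigma'}}\qquad\text{and}\qquad|\arg\nu|\le\pi/3 .$$

The main part of Eq. (11) is $A_0(\delta-\delta_1)(\delta-\delta_2)/\delta^2$, with $\delta_1+\delta_2=\nu$. For good $\theta$ we have $|\nu|=\eta^{k+o(k)}$ and $|\delta_{1,2}|\le\eta^{k+o(k)}$. One root, say $\delta_1$, satisfies $\mathrm{Re}\,\delta_1\ge|\nu|/4$.

Of the two circles about $\delta_1$ with radii $|\nu|/8$ and $|\nu|/24$, one stays at distance at least $|\nu|/24$ from $\delta_2$. Its disk lies in the region (10), and on it the main part is at least $e^{-o(k)}$. Rouché's theorem gives a zero of $J_\omega$.

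*Good phases.* Apply Lemma 2 to $A_0$ and $A_1$, with $\mathcal K=\{|\xi|\le\eta\}$. As functions of $\theta$, their log-moduli have $L^1$ norm $O(k^\sigma)$, and their arguments have total variation $O(k^\sigma)$. The first condition for goodness therefore fails on a set of measure $o(1)$.

Since $\xi^k\propto e^{4\pi ik\theta}$, integration by parts gives $\int_I(\nu/|\nu|)^j\,d\theta=O(k^{\sigma-1})$ for each interval $I$ and each integer $j\ne0$. So $\arg\nu$ equidistributes, and the good phases in $I$ have measure tending to $|I|/3$.

The phases that are good infinitely often thus fill at least a third of every interval. By the Lebesgue density theorem they have full measure. Taking countably many arcs and applying Theorem 2 proves (a).

For (b), apply the same argument to $J_{\bar\omega}$. The phases of $\xi$ for which it has at least $N$ zeros with $|\mathrm{Im}\,E|>\varepsilon$ form an open set, whose measure tends to $1$ as $\varepsilon\to0$. Choose inside it a finite union of closed arcs of measure above $1-\gamma$. Theorem 2 holds uniformly on this union, and the phases of $V_L^2$ are equidistributed. $\square$

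These are edge modes. By Theorem 4 below, their energies lie outside the spectrum of $H$, so the Green's function of $H$ decays exponentially. An eigenvector of $H_L$, extended by zero, is this Green's function applied to sources at the two ends.

Part (b) covers $\theta=0$, the case of Ref. [10]. Imaginary parts in the extended phase therefore do not vanish with increasing system size.

## IV. Extended states and the spectrum of the critical phase

**Theorem 4.** For every irrational $\alpha$ and every $\theta$,

$$\operatorname{spec}H=\begin{cases}\{E:\ r\le\kappa\},&V\le t+\Delta,\\ \{E:\ r=\kappa\},&V>t+\Delta.\end{cases}\tag{12}$$

In particular, the spectrum is real if and only if $V\le t-\Delta$. It has positive area exactly for $t-\Delta<V\le t+\Delta$.

*Proof.* Let $(S\Psi)_n=\Psi_{n+1}$ and $X=\mathrm{diag}(V_n)$. Then $H-E$ is invertible exactly when $X-\Gamma(S)$ is, where

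$$\Gamma(z)=\begin{pmatrix}pz+q/z&E\\E&qz+p/z\end{pmatrix},\qquad\det\Gamma=pq\,(z^2+z^{-2}+w+w^{-1}).$$

Put $\Gamma_n(z)=\Gamma(z\omega^{1-n})\cdots\Gamma(z\omega^{-1})\Gamma(z)$. Since $SX=\omega XS$, we have $[X^{-1}\Gamma(S)]^n=X^{-n}\Gamma_n(S)$.

*Rational frequencies.* We first derive a formula of Chambers type [13]. Replace $\alpha$ by a continued-fraction convergent with odd denominator $\ell$. There are infinitely many, because consecutive denominators are coprime.

The trace of $\Gamma_\ell$ is a Laurent polynomial of degree $\ell$, invariant under $z\to\omega z$. It is odd in $z$, because $\Gamma(-z)=-\sigma_z\Gamma(z)\sigma_z$. Only its two extreme terms survive. With $T=z^\ell+z^{-\ell}$,

$$\operatorname{tr}\Gamma_\ell=(p^\ell+q^\ell)T,\qquad\det\Gamma_\ell=(pq)^\ell(T^2-2+w^\ell+w^{-\ell}).\tag{13}$$

The Lyapunov exponent of $\Gamma$ on $|z|=1$ is therefore at most $\ln\Lambda+O(1/\ell)$, where $\Lambda=\max\{p,\sqrt{pq\,e^r}\}$.

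Lyapunov exponents of analytic, possibly singular, one-frequency matrix cocycles are jointly continuous in the frequency and the cocycle at irrational frequencies [14]. Over an irrational rotation, the top exponent also bounds the growth uniformly in $z$ [15]. For our $\alpha$, therefore,

$$\sup_{|z|=1}\|\Gamma_n(z)\|\le\Lambda^ne^{o(n)}.\tag{14}$$

*Points outside the spectrum.* If $V>p$ and $r<\kappa$, then $\Lambda<V$. So $X^{-1}\Gamma(S)$ has spectral radius below $1$.

If $r>\kappa$, then $\Gamma(S)$ is invertible. We have $\|\Gamma_n^{-1}\|=\|\Gamma_n\|/|\det\Gamma_n|$, and $|\det\Gamma_n|^{1/n}\to pq\,e^r$ uniformly. So $\Gamma(S)^{-1}X$ has spectral radius at most $V\Lambda e^{-r}/(pq)<1$.

In both cases a Neumann series inverts $X-\Gamma(S)$.

*Points in the spectrum.* At the rational frequency, $\Psi_n=z^n\sum_{k\bmod\ell}c_k\omega^{kn}$ solves Eq. (2) if $\lambda c_{k-1}=\Gamma(z\omega^k)c_k$. A nonzero solution exists when $\lambda^\ell$ is an eigenvalue of $\Gamma_\ell(z)$, that is, when

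$$T^2-\left[(\lambda/p)^\ell+(\lambda/q)^\ell\right]T+(\lambda^2/pq)^\ell+w^\ell+w^{-\ell}-2=0.\tag{15}$$

For $E$ in the set (12), this equation has a root $T=O(1)$:

- If $V\le q$, all coefficients are bounded.
- If $q<V\le p$, the constant term is $O(e^{\kappa\ell})$, while the linear coefficient has modulus at least $(1-\rho)e^{\kappa\ell}$.
- If $V>p$, choose $\theta$ so that $(\lambda^2/pq)^\ell=-w^{-\ell}$. The constant term is then bounded.

Thus $|z|=1+O(1/\ell)$. Cut $|z|^{-n}\Psi_n$ down to $\lfloor\sqrt\ell\rfloor$ periods, and restore the irrational frequency, which differs by less than $\ell^{-2}$. The resulting vector satisfies $\|(H-E)\Psi\|\le C\ell^{-1/4}\|\Psi\|$ for some $\theta$. Since the orbit $\theta+n\alpha$ is dense, a translate does the same for every $\theta$. Weyl's criterion, used in a similar way in Ref. [8], completes the proof. $\square$

We next construct extended states. By a *Bloch wave* we mean a solution $\Psi_n=z^n\Phi(V_n)$ of Eq. (2), where $|z|=1$ and $\Phi\not\equiv0$ is analytic near the circle $|x|=V$. It is bounded and quasiperiodic, so its inverse participation ratio on $L$ sites is of order $1/L$.

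**Theorem 5.** (a) For $V<t-\Delta$ and almost every $z$ on the unit circle, there is a Bloch wave at each of the two real energies with $\det\Gamma(z)=0$.

(b) For $t-\Delta<V<t+\Delta$, every energy with $0<r<\kappa$ has a Bloch wave, with $z^2=-1/\omega$.

*Proof.* For $\Phi(x)=\sum_kc_kx^k$, Eq. (2) becomes $c_{k-1}=\Gamma(z\omega^k)c_k$.

(a) Take $c_k=0$ for $k<0$ and $0\neq c_0\in\ker\Gamma(z)$. Then $c_k=\Gamma_k(z\omega^k)^{-1}c_0$. The determinant of this matrix product has modulus $(pq)^k|(Q;Q)_k(Qz^4;Q)_k|$. By Lemma 1 and the Borel-Cantelli lemma, this is at least $(pq)^ke^{-o(k)}$ for almost every $z$. Equation (14), with $\Lambda=p$, gives $\|c_k\|\le q^{-k}e^{o(k)}$. So $\Phi$ is analytic in $|x|<q$.

(b) Here $E\ne0$, so we can eliminate the second component of $c_k$. With $a=\rho\omega$ and $\beta=\omega w$, the first component $f_k$ must satisfy

$$f_{k-1}+pz\omega^{-k}(1+a)(1-Q^k)f_k-pq\,\omega^{-2k-1}(1-\beta Q^k)(1-Q^{k+1}/\beta)f_{k+1}=0.$$

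Substitute

$$f_k=(-pz)^{-k}\omega^{k(k+1)/2}\,\frac{e(\beta)}{e(\beta Q^k)}\,g_k .$$

This gives the recurrence of Rogers' polynomials [16],

$$(1-\beta Q^{k-1})g_{k-1}-(1+a)(1-Q^k)g_k+a(1-Q^{k+1}/\beta)g_{k+1}=0.\tag{16}$$

By Lemma 1, the function

$$F(x)=\frac{e(x)\,e(aQ/\beta x)}{e(\beta x)\,e(aQ/x)}$$

is analytic and nonzero in $\rho/|w|<|x|<1$. It satisfies

$$(1-\beta x)\left(1-\frac a{\beta x}\right)F(Qx)=(1-x)\left(1-\frac ax\right)F(x).$$

Hence its Laurent coefficients solve Eq. (16) for all $k\in\mathbb Z$. Since $|f_k|$ is comparable to $p^{-k}|g_k|$, the series $\Phi$ converges in $qe^r<|x|<p$. This annulus contains the circle $|x|=V$. $\square$

Theorem 5 settles the relation between extension and reality on the infinite chain. Below $t-\Delta$, the potential dresses the plane waves without changing their energies. In the intermediate phase, extended states occur throughout an open set of complex energies.

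## V. Real-complex transition of the open chain

Let $\mu_L$ be the normalized counting measure of the $L$ zeros of $Y_L$ in the $E^2$ plane.

**Theorem 6.** There is a set $\mathcal N\subset\mathbb C$ of Hausdorff dimension zero with the following property. Suppose that $V\le t-\Delta$, or that $V\ne t+\Delta$ and $\lambda\notin\mathcal N$. Then, as $L\to\infty$ through all integers, $\mu_L$ converges weakly to the distribution of

$$E^2=2(t^2+\Delta^2)-2(t^2-\Delta^2)\cos(k+i\kappa),\tag{17}$$

with $k$ uniform on $[0,2\pi]$.

The theorem covers almost every $\theta$ for each $V\neq t+\Delta$. It also covers almost every $V$ for each $\theta$, including $\theta=0$.

*Proof.* We use logarithmic potentials, as Goldsheid and Khoruzhenko did for the non-Hermitian Anderson model [17]. The potential theory needed is in Ref. [18]. Put $\zeta=E^2$ and $u_L(\zeta)=L^{-1}\ln|Y_L(\zeta)|$.

*Upper bound.* Only the terms with $k\le L$ contribute to $Y_L$. Equation (7) and Cauchy's estimate give

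$$|Y_L|\le e^{CL^\sigma}R^{-L}\qquad(R<|w|,\ R\le e^{-\kappa}).\tag{18}$$

The measures $\mu_L$ are supported in a fixed disk. Along a weakly convergent subsequence, $u_L$ converges in $L^1_{\rm loc}$ to a subharmonic function $u$. By Eq. (18), $u\le\max(r,\kappa)$. The leading coefficient of $Y_L$ shows that $u-r\to0$ at infinity. The maximum principle then gives $u=r$ in $r>\kappa$. If $\kappa=0$, this determines $u$.

For $\kappa>0$, it suffices to find points $\zeta_L\in\mathcal B$ such that

$$\liminf_{L\to\infty}u_L(\zeta_L)\ge\kappa.\tag{19}$$

Indeed, Hartogs' lemma then shows that $u$ attains the value $\kappa$ on $\mathcal B$. By the maximum principle, $u=\kappa$ throughout $r<\kappa$. So $u=\max(r,\kappa)$, and $(2\pi)^{-1}\nabla^2u$ is the measure (17).

*A large coefficient.* Take $k=\lfloor(L-1)/2\rfloor$, $N=k+1$ and $M=L-k\ge N$. Rogers' polynomials are defined by

$$\sum_n\mathcal C_n(w)s^n=\frac1{(ws;Q)_N(s/w;Q)_N}.$$

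Their orthogonality relation [16] is

$$\oint(w^2;Q)_N(w^{-2};Q)_N\,\mathcal C_j\mathcal C_n\frac{dw}{2\pi iw}=2\,\frac{(Q^N;Q)_N(Q^{2N};Q)_n(1-Q^N)}{(Q;Q)_N(Q;Q)_n(1-Q^{N+n})}\,\delta_{jn}.\tag{20}$$

It is usually stated for $0<Q<1$. Both sides are rational in $Q$, so it holds here too.

The Taylor coefficients of $1/(s;Q)_N$ are $(Q^N;Q)_i/(Q;Q)_i$. Lemma 1 therefore bounds both the weight and $\mathcal C_n$ by $e^{CL^\sigma}$, for $|w|=1$ and $n\le L$. It also bounds the diagonal values in Eq. (20) below by $e^{-CL^\sigma}$.

By Eq. (5), the coefficient of $y^k$ in $Y_L$ is, up to a phase,

$$W(\zeta)=\sum_{n=0}^Md_{M-n}\mathcal C_n(w),$$

where

$$\sum_jd_js^j=(s/\rho;Q)_N\,h(s),\qquad h(s)=\frac{(\rho s;Q)_N(\omega s;Q)_k}{(s^2;Q^2)_N(-\omega s;Q)_k}.$$

Orthogonality gives $|d_j|\le e^{CL^\sigma}\max_{\mathcal B}|W|$ for all $j\le M$. The Taylor coefficients of $1/h$ up to order $L$ are at most $e^{CL^\sigma}$, again by Lemma 1. The coefficient of $s^N$ in $(s/\rho;Q)_N$ has modulus $\rho^{-N}$, so

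$$\rho^{-N}\le e^{CL^\sigma}\max_{\mathcal B}|W|.$$

Choose $\zeta_L\in\mathcal B$ at which this maximum is attained. It does not depend on $\lambda$. Cauchy's estimate in $y$ now yields

$$\max_{|\lambda|=V}|Y_L(\zeta_L)|\ge(V/q)^{2k}e^{-CL^\sigma}.\tag{21}$$

*The exceptional set.* On $q<|\lambda|<p$, put $f_L(\lambda)=(q/\lambda)^LY_L(\zeta_L)$. By Eqs. (18) and (21), Lemma 2 applies on each compact subannulus, with $CL^\sigma$ in place of its parameter. It follows that

$$|f_L|\ge\exp(-CL^\sigma\ln^2L)$$

outside $O(L^\sigma)$ disks of radius $L^{-\ln L}$. For every $d>0$ the sum $\sum_LL^{\sigma-d\ln L}$ converges. Hence the points lying in infinitely many of these disks form a set of Hausdorff dimension zero. Equation (19) holds at all other points.

On $|\lambda|>p$, use $f_L=(pq/\lambda^2)^LY_L(\zeta_L)$ instead. The analogue of Eq. (21) is immediate, because the coefficient of $y^L$ in $Y_L$ has modulus $1$. A countable exhaustion by compact annuli defines $\mathcal N$. $\square$

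On the curve (17), the largest value of $|\mathrm{Im}\,E^2|$ is $2pq\sinh\kappa$. Since $E^2=(p-qw)(p-q/w)$, the smallest value of $|E|^2$ occurs at $w=e^{-\kappa}$. This gives the following phase diagram, with spectra drawn in the $E^2$ plane.

| | $V\le q$ | $q<V<p$ | $V>p$ |
|---|---|---|---|
| $\kappa$ | $0$ | $\ln(V/q)$ | $\ln(V^2/pq)$ |
| Infinite chain | band $\mathcal B$ | filled ellipse | ellipse |
| Bulk of the open chain | band $\mathcal B$ | boundary of that ellipse | same ellipse |
| Largest bulk $\lvert\mathrm{Im}\,E^2\rvert$ | $0$ | $p(V^2-q^2)/V$ | $V^2-p^2q^2/V^2$ |
| Smallest bulk $\lvert E\rvert^2$ | $4\Delta^2$ | $(p-V)(p-q^2/V)$ | $(V^2-p^2)(V^2-q^2)/V^2$ |

The bulk imaginary parts grow linearly in $V-(t-\Delta)$ above the real-complex transition. The gap closes as $|V-V_c|^{1/2}$ at the topological transition $V_c=t+\Delta$.

## VI. Summary

We have obtained the characteristic polynomial of the open chain in closed form, and the spectrum of the infinite chain for every irrational frequency. Both place the bulk real-complex transition at $V=t-\Delta$, which proves the value proposed in Ref. [10].

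The solution also corrects the picture of a fully real extended phase. The bulk is real, but infinitely many complex edge modes accompany the MZM. In the intermediate phase, the infinite chain has a two-dimensional spectrum containing extended states of complex energy, while all but a vanishing fraction of the open-chain eigenvalues approach its boundary.

We have not proved multifractality on that boundary, or localization of the eigenfunctions for $V>t+\Delta$. The open-chain asymptotics and the Bloch waves require a Diophantine frequency, and we do not know whether the exceptional set in Theorem 6 is empty.
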